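# Absence of a Quantum Critical Point and Re-entrant Melting at the Upper Critical Field of Clean Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine whether the vortex lattice melting line of a clean three-dimensional superconductor can end in a quantum critical point. Scaling implies that an arbitrarily small change of the interaction destroys such a point. We prove that the one-loop renormalization group equation of the lowest Landau level has no nontrivial short-range fixed point. We also prove that it runs away from the contact interaction and from an open dense set of bare interactions. The zero-temperature transition is therefore first order in the $\epsilon$ expansion. The melting field then rises as $T^2\ln(1/T)$, with an amplitude that we calculate, before it falls as $T^{2/3}$.

---

The resistive upper critical field of overdoped cuprates grows steeply on cooling, down to the lowest temperatures measured [1,2]. Kotliar and Varma [3] attributed this to a quantum critical point terminating the first-order melting line of the vortex lattice. A modified Lindemann criterion gave them $H_m(T)/H_m(0)=1-(T/T^*)^{2/5}$. They left open whether quantum fluctuations actually make the transition continuous at $T=0$. Later explanations of such anomalies have invoked inhomogeneity [4] and vortex glass physics [5].

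The question has remained open for the clean system. Brézin, Nelson and Thiaville [6] derived a functional renormalization group equation for the thermal transition and found no fixed point by numerical integration. Moore and Newman [7] showed that the representation used in [6] can miss fixed points. Their own numerical search found only unstable ones, but could not exclude a stable one.

Quantum fluctuations have been studied with a Lindemann criterion [8] and in perturbation theory [9]. Lopatin and Kotliar [10] obtained a first-order transition at $T=0$ in a large-$N$ model, and noted that the real model might behave differently. Wu and Herbut [11] argued phenomenologically for a first-order transition in films. The classical part of the melting line is well understood [12].

In this paper we first show, directly in three dimensions and assuming only scaling, that a critical point with dynamical exponent $z>1$ cannot be stable. We then settle the problem of Refs. [6,7] by a theorem on the flow equation. Finally we derive the low-temperature phase boundary without a Lindemann criterion. The theorem is rigorous. The first-order transition that follows from it is controlled for small $\epsilon$, and is an extrapolation at the physical value $\epsilon=1$.

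The shape of the line is tied to the order of the transition by the Clausius–Clapeyron relation,

$$\frac{dH_m}{dT}=\frac{S_s-S_n}{\Delta M},\qquad \Delta M=M_n-M_s . \tag{1}$$

Both entropies vanish at $T=0$. A divergent slope is therefore possible only if $\Delta M$ vanishes there too.

Near $H_{c2}(0)$ the order parameter $\psi$ lies in the lowest Landau level. For a clean quasi-two-dimensional metal its action is [9–11]

$$\mathcal A=T\sum_\omega\int\frac{dk}{2\pi}\,(r+k^2+|\omega|^s)\,\psi^\dagger\psi+\mathcal A_{\rm int}. \tag{2}$$

Here $k$ is the momentum along the field, $r\propto H-H_{c2}$, and $\hbar$, $k_B$ and the magnetic length $l_H$ are set to one. The physical damping is Ohmic, $s=1$. Other values of $s$ will provide an expansion parameter. We neglect disorder, particle–hole asymmetry and fluctuations of the electromagnetic field.

Let $\mathbf X$ be the guiding center, $U_q=e^{i\mathbf q\cdot\mathbf X}$ and $\rho_q=\psi^\dagger U_q\psi$. Write $\int_q=\int d^2q/2\pi$, and let $x$ denote imaginary time together with the coordinate along the field. A translation-invariant interaction local in $x$ has the form

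$$\mathcal A_{\rm int}=\frac14\int dx\int_q g(q)\,\rho_q\rho_{-q}. \tag{3}$$

We have $U_pU_q=e^{-ip\wedge q/2}U_{p+q}$ and ${\rm Tr}\,U_q=2\pi\delta^2(q)$, and the operator exchanging two particles is $\int_qU_q\otimes U_{-q}$. Hence $\rho_q\rho_{-q}=\int_pe^{ip\wedge q}\rho_p\rho_{-p}$, and we may take $g$ real, even and self-dual:

$$g=Fg,\qquad (Fg)(q)=\int_pe^{ip\wedge q}g(p).$$

The contact interaction $\frac u2|\psi|^4$ corresponds to $g=(u/\pi)e^{-q^2/2}$.

We begin with the general argument, for $s=1$. Suppose that the normal state extends down to a critical field, and that it has short-range correlations at each higher field. Its exact propagator $G(k,\omega)$ is the same for all $N_\phi$ orbitals of the Landau level. For $q\ne0$ the static density susceptibility is then

$$\chi(q)=\frac1{N_\phi}\int dx\,\langle\rho_q(x)\rho_{-q}(0)\rangle=\Pi+\chi_c(q),\qquad \Pi=\int\frac{dk\,d\omega}{(2\pi)^2}\,G^2, \tag{4}$$

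where $\chi_c$ is the connected four-point part. The operator $U_q$ is a magnetic translation by a distance $|q|$, so $\chi_c(q)$ involves fields at least that far apart. At any fixed field, therefore, $\chi(q)\to\Pi$ as $q\to\infty$.

Scaling, $G=\xi^{2-\eta}\mathcal G(k\xi,\omega\xi^z)$, gives $\Pi\propto\xi^{3-2\eta-z}$. The nonanalytic term $|\omega|$ is not renormalized [9,13], so $z=2-\eta$ and

$$\Pi\propto\xi^{\,z-1}. \tag{5}$$

This diverges at any critical point with $z>1$. The bare value is $z=2$.

Now fix any $\delta>0$. Choose a field above the critical one at which $\Pi>2/\delta$, and then a wavevector $q_*$ with $\chi(q_*)>1/\delta$. Change the vertex by

$$g\to g-\delta\,(h+Fh). \tag{6}$$

Here $h$ is even, continuous and compactly supported, with $0\le h\le1$, $h(q_*)=1$ and $\int_qh=A$.

As $A\to0$, this leaves the uniform state unchanged and acts on density modulations as a mean field. A modulation $\langle\rho_{q_*}\rangle=N_\phi m$ costs $N_\phi[\chi(q_*)^{-1}-\delta]\,|m|^2$, which is negative. The normal state thus ends while $\xi$ is still finite, however small $\delta$ is. The mechanism is related to that of Larkin and Pikin [14], but the degeneracy of the Landau level makes it operate at finite wavevector.

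To find what replaces the critical point, we use the renormalization group. We integrate out shells of $k^2+|\omega|^s$ at $T=0$. The effective dimension is $1+2/s$, so the vertex has scaling dimension $\epsilon=3-2/s$. It is irrelevant for $s<2/3$, and Ohmic damping has $\epsilon=1$.

Let $d\Pi$ be the bubble of one shell. The part of (3) with one fast $\psi^\dagger$ and one fast $\psi$ is $\int dx\int_qg\,\rho_q^{\rm slow}\rho_{-q}^{\rm fast}$, since direct and exchange terms are equal. Contracting two such parts and symmetrizing gives $dg=-[g^2+F(g^2)]\,d\Pi$.

For the pair channel, define the operator $\hat g=\int_qg(q)W_q$, with $W_q=U_q\otimes U_{-q}$. Contracting two fast pairs gives $d\hat g=-\frac12\hat g^2d\Pi$. The operator $\hat g^2$ corresponds to the function

$$(g\star g)(q)=\int_pg(p)\,g(q-p)\cos(p\wedge q).$$

After a constant is absorbed, the running vertex $\lambda$ obeys

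$$\frac{d\lambda}{d\ell}=\epsilon\lambda-B(\lambda),\qquad B(g)=g^2+J,\qquad J=F(g^2)+\tfrac12\,g\star g. \tag{7}$$

This is the equation of Refs. [6,7], where $\epsilon$ is $6-d$. Let $\lambda_0$ be the bare coupling strength. The substitution $t=\lambda_0(e^{\epsilon\ell}-1)/\epsilon$, $\lambda=(\lambda_0+\epsilon t)\,g(t)$ reduces (7) to

$$\dot g=-B(g). \tag{8}$$

We also need a stability criterion. Average the quartic energy over Gaussian configurations with the nonnegative covariance $1+(U_p+U_{-p})/2$, where $p\neq0$. The result per flux quantum is $\frac12[g(0)+g(p)/2]$. Some vortex configuration therefore has negative quartic energy unless

$$g(p)\ge-2g(0)\quad\text{for all }p. \tag{9}$$

We say that a bare vertex *runs away* if the solution of (8) violates (9) at a finite $t$, while still finite.

Let $\mathcal V$ be the space of real, continuous, self-dual, square-integrable vertices that vanish at infinity, with norm $\|g\|_\infty+\|g\|_2$. It contains the short-range interactions, and no rotational symmetry is assumed. Define

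$$y=g(0),\qquad n=\int_qg^2,\qquad C=\int_qg\,B(g),\qquad R=C/n^{3/2}.$$

Our main result is the following.

**Theorem.**

(i) *For $\epsilon>0$, Eq. (7) has no fixed point in $\mathcal V$ other than zero.*

(ii) *Every nonzero bare vertex with $R<\sqrt6$ runs away. The contact vertex $e^{-q^2/2}$ has $R=19\sqrt2/12<\sqrt6$ and runs away before $t=1300$.*

(iii) *The bare vertices that run away form an open dense subset of $\mathcal V$.*

All three parts use the same elementary estimates. The Cauchy–Schwarz inequality gives

$$|J(q)|\le J(0)=\tfrac32n. \tag{10}$$

Moreover $J(q)<J(0)$ if $q\neq0$ and $n>0$, because then $F(g^2)(q)=\int_pg^2\cos(p\wedge q)<n$.

The $W_q$ are the Weyl operators of the relative guiding center, and on that space ${\rm Tr}\,W_q=\pi\delta^2(q)$. Thus ${\rm Tr}\,\hat g^2=n/2$, and the operator norm of $\hat g$ is at most $\sqrt{n/2}$. It follows that

$$\|f\star g\|_2\le\frac{\|f\|_2\|g\|_2}{\sqrt2},\qquad \left|\frac12\int_qg\,(g\star g)\right|\le n\sqrt{n/8}. \tag{11}$$

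So $B$ is a bounded quadratic map of $\mathcal V$ into itself. Equation (8) has unique local solutions, which depend continuously on the initial vertex.

Self-duality gives $C=2\int_qg^3+\frac12\int_qg\,(g\star g)$. This is a symmetric cubic form with gradient $3B$, as is usual at one loop [15]. Along the flow,

$$\dot y=-y^2-\tfrac32n,\qquad \dot n=-2C,\qquad \dot C=-3\|B\|_2^2. \tag{12}$$

To prove (i), rescale to $\epsilon=1$ and suppose $g=g^2+J$ with $n>0$. The function $w=1-2g$ satisfies $w^2=1-4J$. At $q=0$ this gives $n\le1/6$, the counterpart of the bound of Rychkov and Stergiou [16].

For $q\ne0$ we have $w^2>1-6n\ge0$. Since $w$ is continuous and tends to one at infinity, $w\ge0$ everywhere. Also $w^2\le2$ by (10), so $g^2\le1/4$. Multiplying the fixed-point equation by $g$, integrating and using (11), we obtain

$$\int_qg^2w=\frac12\int_qg\,(g\star g)\le n\sqrt{n/8}. \tag{13}$$

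We now bound the left side from below. The function $\phi=(g\star g)/n$ equals ${\rm Tr}(\varrho W_{-q})$, where $\varrho=\hat g^2/{\rm Tr}\,\hat g^2$ is a density matrix. Lieb's inequality [17] states that for $p\ge2$ the $L^p$ norm of $\langle\varphi|W_q|\varphi\rangle$, over unit vectors $\varphi$, is largest for a Gaussian. By convexity this extends to $\varrho$, so $\int_q\phi^4\le\int_qe^{-2q^2}=1/4$. From $F(g^2)\le n$ we also have

$$w^2\ge(1-6n)+2n(1-\phi).$$

If $n\le1/8$, then $w\ge1/2$, which contradicts (13). If $n>1/8$, use $1-\phi\ge(1-\phi^4)/4\ge(1-\phi^4)^2/4$. This gives $w\ge\sqrt{n/2}\,(1-\phi^4)$, and hence

$$\int_qg^2w\ge\sqrt{n/2}\,\Big(n-\frac1{16}\Big)>n\sqrt{n/8}.$$

This again contradicts (13), which proves (i). In particular, none of the unstable solutions found numerically in [7] can approximate a fixed point in $\mathcal V$.

For (ii) and (iii) we first show that a solution cannot diverge while (9) holds. Let $\mu$ be the initial value of $\|g\|_\infty$ and $n_0$ that of $n$. Condition (9) implies $y\ge0$, so (12) gives $\int n\,dt\le2\mu/3$. By (10), $\int|J|\,dt\le\mu$, and therefore $g\le2\mu$. Also $g\ge-2y\ge-2\mu$.

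By (11) it follows that $|C|\le n(4\mu+\sqrt{n/8})$. The largest value of $n$ then satisfies

$$n_{\max}\le n_0+\tfrac43\mu\big(4\mu+\sqrt{n_{\max}/8}\big).$$

A vertex that does not run away therefore has a solution for all $t$, bounded in terms of its initial norm alone.

To prove (ii), note that $C^2\le n\|B\|_2^2$. Equation (12) then gives

$$\dot R=-\frac{3}{n^{5/2}}\big(n\|B\|_2^2-C^2\big)\le0,\qquad \frac{d}{dt}\,n^{-1/2}=R.$$

Choose $R_*>0$ with $R(0)\le R_*<\sqrt6$, and put $t_0=1/(R_*\sqrt{n_0})$. Then $n\ge[R_*(t+t_0)]^{-2}$ at all times. In the variables $Y=(t+t_0)y$ and $\sigma=\ln(1+t/t_0)$, the first of Eqs. (12) implies

$$\frac{dY}{d\sigma}\le-\Big(Y-\frac12\Big)^2-\kappa^2,\qquad \kappa^2=\frac{3}{2R_*^2}-\frac14>0. \tag{14}$$

Hence $Y$ would become negative before $\sigma=\pi/\kappa$, and (9) cannot hold that long.

For $g=e^{-q^2/2}$ we have $n=1/2$, $\int_qg^3=1/3$ and $g\star g=g/2$. Thus $C=2/3+1/8=19/24$ and $R=19\sqrt2/12$. Taking $R_*$ equal to this value gives $t_0=Y(0)=12/19$ and $\kappa=\sqrt{71}/38$. Integrating (14) shows that (9) fails by

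$$\sigma=\frac1\kappa\left[\arctan\frac5{\sqrt{71}}+\arctan\frac{19}{\sqrt{71}}\right]\approx7.62,$$

which corresponds to $t<1300$. This proves (ii).

In (iii), openness follows from continuous dependence on the initial vertex. For density, take a solution $g$ that does not run away, and fix $\delta>0$. The functions $J(\cdot,t)$ with $0\le t\le4/\delta$ vanish uniformly at infinity, by continuity in $t$. We can therefore choose $q_*$ so that $|g(q_*,0)|\le\delta/4$ and $|J(q_*,t)|\le\delta^2/16$ on this interval.

Let $\tilde g$ start from the perturbed vertex (6), with $A\le1/4$. The perturbation has norm at most $3\delta$ in $\mathcal V$ and at most $2\delta\sqrt A$ in $L^2$. In addition, $\tilde g(q_*,0)\le-\delta/2$.

Suppose that $\tilde g$ does not run away either. Both solutions are then bounded independently of $A$. By (11), $B$ is Lipschitz in $L^2$ on bounded subsets of $\mathcal V$, so Gronwall's inequality gives $\|\tilde g-g\|_2=O(\sqrt A)$ for $t\le4/\delta$. Since

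$$|\tilde J-J|\le\tfrac32\|\tilde g+g\|_2\,\|\tilde g-g\|_2,$$

we have $|\tilde J(q_*,t)|\le\delta^2/8$ for small $A$. The quantity $v=-\tilde g(q_*,t)$ starts at or above $\delta/2$ and obeys

$$\dot v\ge v^2-\delta^2/8\ge v^2/2 .$$

It diverges by $t=4/\delta$, which contradicts boundedness. This completes the proof. If $h$ is taken to be a thin ring, the same argument works among rotationally invariant vertices.

The theorem yields a first-order transition by the standard argument [18]. For small $\epsilon$ and $\lambda_0$, the running vertex $(\lambda_0+\epsilon t)g(t)$ remains small until just after (9) fails. Higher loops are negligible up to that scale, and we stop the flow there.

Tune the field to where the mass of the normal state would vanish. In units of the running cutoff, a condensate of the unstable pattern with $|\psi|^2\sim1/|\lambda|$ lowers the energy by an amount of order $1/|\lambda|$. The remaining fluctuation energy is of order one. The normal state therefore gives way to a condensate before its mass vanishes, and $\Delta M>0$ at $T=0$. We take the condensate to be a vortex lattice, as in mean-field theory.

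We can now obtain the phase boundary. In the lowest Landau level, a slow change $\theta$ of the phase displaces the vortices by $l_H^2\,\hat z\times\nabla\theta$ [19]. A uniform transverse phase gradient is thus a rigid translation and costs no energy. The Goldstone action of the lattice is

$$\mathcal A_\theta=\frac T2\sum_\omega\int\frac{d^2q\,dk}{(2\pi)^3}\,\big(\Gamma|\omega|^s+\rho_\parallel k^2+c_{66}l_H^4q^4\big)\,|\theta|^2. \tag{15}$$

Here $\rho_\parallel$ is the phase stiffness along the field and $c_{66}$ is the shear modulus, both fully renormalized. In the units of (2), $\Gamma$ is twice the condensate density. For an anisotropic lattice, $c_{66}^{-1/2}$ below stands for its angular average.

Anharmonic terms do not affect the leading result. Each carries at least one extra factor of order $q^2\theta$, which vanishes as a power of $\omega$ under the scaling $q^4\sim k^2\sim|\omega|^s$.

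Define $E=(\rho_\parallel k^2+c_{66}l_H^4q^4)/\Gamma$. The modes below a given $E$ fill half an ellipse in the $(q^2,k)$ plane. Their number per unit volume is $N_0E$, with

$$N_0=\frac{\Gamma}{16\pi l_H^2\sqrt{\rho_\parallel c_{66}}}.$$

The lattice thus has a *constant* density of slow modes.

Each mode has free energy $\frac T2\sum_\omega\ln(E+|\omega|^s)$. For $E\gg T^s$ its thermal part is $\zeta(-s)\,T(2\pi T)^s/E$. The modes with $E\lesssim T^s$ contribute $O(T^{1+s})$ in total. Integrating over $E$ gives

$$f_s(T)-f_s(0)=-|\zeta(-s)|\,N_0\,T(2\pi T)^s\,s\ln\frac{T_Q}{T}+O(T^{1+s}), \tag{16}$$

where $T_Q$ is the frequency above which (15) ceases to apply.

The normal state is massive at a first-order transition, so its thermal free energy is $O(T^{1+s})$ without a logarithm. The solid therefore has the larger entropy, for every $2/3<s\le1$. Inserting (16) in (1), with $s=1$ and $\zeta(-1)=-1/12$, we find

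$$H_m(T)-H_m(0)=\frac{\Gamma\,T^2\ln(T_Q/T)}{96\,l_H^2\,\Delta M\,\sqrt{\rho_\parallel c_{66}}}+O(T^2),\qquad T\ll T_Q. \tag{17}$$

The entropy of overdamped vortex modes has been considered before [8,20]. Here the $q^4$ dispersion enhances it logarithmically, and this fixes the sign in (17). Once the transition is first order, Eq. (17) needs no expansion in $\epsilon$.

For $s=1$ and weak coupling, the only low-energy scale of (2) is $T_Q\sim u^2$. At $T\gg T_Q$ the static component of $\psi$ is described by the classical theory. This depends only on its mass divided by $(uT)^{2/3}$, and melts when that ratio takes a negative value $-a$ [10,12].

The nonzero frequencies are then weakly coupled and shift the mass by $2u\langle|\psi|^2\rangle$. The thermal part of this shift is $(u/\pi)\sqrt{T/2\pi}\,\zeta(1/2)$, which is negative. Hence

$$r_m(T)-r_m(0)=-a\,(uT)^{2/3}+\frac{|\zeta(1/2)|}{\pi\sqrt{2\pi}}\,u\sqrt T+\dots,\qquad T\gg T_Q. \tag{18}$$

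Equations (17) and (18) replace the $T^{2/5}$ law. The line leaves $T=0$ with zero slope, rises to a maximum, and then falls with an effective exponent that approaches $2/3$ from above. At fields slightly above $H_m(0)$, warming first freezes the vortex liquid and then melts it again.

The scale $T_Q$ is of order $T_c$ times the Ginzburg number. We have not calculated the numerical factor, which may be small because the runaway is slow. Electromagnetic screening modifies (15) at the longest wavelengths, and in a real sample it will eventually cut off the logarithm.

We do not claim to explain the whole upturn seen in Refs. [1,2], much of which lies outside the lowest Landau level regime. Kotliar and Varma noticed that the lowest-temperature points of Ref. [1] suggest an exponent larger than $2/5$. This is the direction indicated by (18), but we have made no fit. Our results imply that an upturn persisting to $T=0$ requires an ingredient absent from (2), such as disorder [4,5].

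Thermodynamic measurements can distinguish the two pictures. A quantum critical point requires the magnetization jump to vanish as $T\to0$, with power-law singularities in the normal state. We predict a finite jump and no such singularities. We also predict that $C/T$ of the vortex solid grows as $(\pi/3)N_0\ln(T_Q/T)$, with the same $N_0$ that sets the initial rise of the melting field.
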